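# Minimum electromagnetic power of magnetically linked binary neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the energy that an orbiting neutron star binary transfers to its magnetosphere, studied numerically by Palenzuela *et al.* [1]. Analytic expressions for this power contain the twist of the flux tubes joining the stars, which has so far been estimated from a circuit resistance or assumed. We derive a nonlinear lower bound with no such parameter, for a companion whose magnetic size is small compared with the separation $a$. If a flux $\Phi$ links it to a primary of moment $\mu$, every evolution with frozen-in field lines extracts a long-term mean power of at least $g(\chi)\,\mu\Phi\Omega/2\pi a^2$, where $\Omega$ is the orbital frequency. The factor $g$ is an explicit function of the primary's obliquity, with values between $1/\pi$ and $1$. The value usually regarded as the maximum power of the unipolar inductor is thus a minimum in the ideal limit. For moments along the orbital axis we obtain the least stored energy at every orbital phase, and construct ideal fields that approach it.

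## I. Introduction

Neutron stars in a compact binary interact through their magnetic fields well before they touch. The interaction converts orbital energy into electromagnetic energy, and may produce a signal that precedes the merger. The first question about such a precursor is how much power is available.

Palenzuela *et al.* [1] addressed this question with resistive simulations in general relativity. They found a strong dependence on the magnetic configuration. For a weakly magnetized companion they compared their luminosities with the unipolar inductor model [2–4], whose main unknown they identified as the twist of the connecting flux tubes. Later force-free and kinetic simulations found repeated flares, dissipation between the two magnetospheres, and a wide range of scalings with orbital frequency [5–8].

The closest analytic work is that of Lai [4] and of Lai, Guo and Corso [9]. The latter compute the flux linking two dipoles, but they too prescribe the twist. In both papers it grows until it is of order unity, and the tube is then taken to inflate and open.

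Here we bound the stored energy directly, for a binary dominated by one star's field. The key step is to show that a thin tube with frozen-in field lines cannot, on average, cut across the primary's flux. It must follow the whole path traced by the companion, so its energy keeps growing however it inflates. The argument uses no circuit, linearization or equilibrium assumption.

Section II describes the model and Section III recalls the existing estimates. Section IV derives the bounds, and Sections V and VI discuss their consequences and limits. The longer arguments are in the appendices.

## II. Approach

We work in flat spacetime and Gaussian units with $c=1$. As in the circuit models, the primary is taken to be at rest, and we neglect its spin. It has radius $R_*$. In spherical coordinates $(r,\theta,\beta)$ about its magnetic axis, its dipole field is

$$
\mathbf B_d=-\nabla V=\nabla\psi\times\nabla\beta,\qquad V=\frac{\mu\cos\theta}{r^2},\qquad \psi=\frac{\mu\sin^2\theta}{r}. \tag{1}
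$$

The pair $(\psi,\beta)$ labels the dipole field lines. We write $F_d=d\psi\wedge d\beta$ for the corresponding two-form and $\varpi=r\sin\theta$.

The companion has radius $R_c=\epsilon a$ and moves at speed $v<1$ on a circle of radius $a$. The orbit is inclined by $\chi<\pi/2$ to the magnetic equator. The phase $\varphi(t)$ is smooth and nondecreasing, and starts from zero on that equator. We take $\epsilon\to0$ at fixed orbit, companion spin, elapsed time and $R_*/a$.

The companion's surface field is at most a fixed multiple of $\mu/a^3$. Its shielding radius $R_{\rm eff}=a(\mu_c/\mu)^{1/3}$, where $\mu_c$ is its moment, is therefore also $O(\epsilon a)$. In the derivations we set $\mu=a=1$.

We assume the following.

* **Flux freezing.** The field $F$ is smooth and obeys $dF=0$ and $\mathbf E+\mathbf u\times\mathbf B=0$. The velocity $\mathbf u$ is smooth, satisfies $|\mathbf u|\le1$, and equals the stellar velocity on each surface. The normal field on the primary is that of Eq. (1).
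* **Initial state.** At $t=0$ the magnetic field is current free. The plasma is at rest except within a distance $O(\epsilon)$ of the companion.
* **Linkage.** One bundle of field lines $(+)$ runs from the primary to the companion, and another $(-)$ runs back. Each carries a flux $\Phi$, with $\Phi/\epsilon^2$ tending to a positive constant.

No force law is imposed, so smooth force-free evolutions are included. Current layers may be arbitrarily thin.

The quantity of interest is

$$
U(t)=\frac1{8\pi}\int\left(|\mathbf B-\mathbf B_d|^2+E^2\right)d^3x , \tag{2}
$$

integrated over all space outside the stars. Initially $U=O(\epsilon^3)$.

The total field energy equals $U$ plus a constant, up to $O(\epsilon^3)$. To see this, write $\mathbf B=\mathbf B_d+\delta\mathbf B$. The cross term in $B^2$ integrates to surface integrals of $V\delta B_n$. The one over the primary vanishes. The one over the companion is $O(\epsilon^3)$, because $\delta B_n$ is bounded with zero net flux and $V$ varies there by $O(\epsilon)$. The companion's volume changes $\int B_d^2$ at the same order.

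By Poynting's theorem, $U$ is then the work extracted from the stars' motion in the force-free case. Any energy given to the plasma adds to that work.

## III. Existing luminosity estimates

The circuit estimates can all be written as

$$
{\cal L}=\xi\,\Omega\,U_0,\qquad U_0\equiv\frac{\mu\Phi}{2\pi a^2}, \tag{3}
$$

where $\xi$ is the twist. For an unmagnetized companion threaded by the primary's field, $\Phi=\pi R_c^2\mu/a^3$. The resistance of free space gives $\xi=4v/\pi$, so that ${\cal L}\propto\Omega^{14/3}$ on a Keplerian orbit. Replacing $R_c$ by $R_{\rm eff}$ gives the $\Omega^{10/3}$ estimate of Ref. [1]. Lai [4] argued that the tube opens when $\xi\gtrsim1$, so that $\xi\sim1$ sets the maximum power.

For $R_c\le R_{\rm eff}\ll a$, Ref. [9] finds the linked flux

$$
\Phi=\frac{\pi(\mu\mu_c^2)^{1/3}}{a}\,\frac{\sqrt{1+4q^2+4q\cos\vartheta}}{q^{2/3}},\qquad q=\frac{\cos\vartheta+\sqrt{\cos^2\vartheta+8}}{4}, \tag{4}
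$$

where $\vartheta$ is the angle between the companion's moment and the local field of the primary. Anti-aligned moments have $\vartheta=0$ and $\Phi=3\pi(\mu\mu_c^2)^{1/3}/a$. That work takes $\xi\simeq\varphi$ up to $\varphi\sim\pi$. This gives $U\simeq U_0\varphi^2/2$ and a mean twist of about $\pi/2$.

## IV. Energy of the binary magnetosphere

We suppose that $U/U_0$ stays bounded on $[0,t]$ as $\epsilon\to0$, and we bound $U(t)$ from below. Along any sequence where this fails, a parametrically larger energy has already been extracted. All the bounds therefore hold for $\max_{t'\le t}U(t')$ without this supposition.

### A. Orbital motion and field line transport

We start from the identity

$$
|\mathbf B-\mathbf B_d|^2=(B-B_d)^2+2\,(BB_d-\mathbf B\cdot\mathbf B_d). \tag{5}
$$

In a flux tube the volume element is $d\Phi\,d\ell/B$. Keeping only the last term, and only inside the two bundles, gives

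$$
\frac{U}{U_0}\ge\frac{\langle X\rangle_++\langle X\rangle_-}{2},\qquad X=\int_{\rm line}\left(B_d\,d\ell+dV\right)\ge0. \tag{6}
$$

Lines are oriented along $\mathbf B$, and brackets denote flux averages over a bundle.

Equation (6) measures length with refractive index $B_d$, as in Parker's optical analogy [10]. Minimizing $X$ with fixed endpoints gives a bound of the kind found by Aly for a uniform field (see Ref. [11]). Appendix C solves that problem exactly for the dipole. For $\chi=0$ the resulting bound stops growing after a quarter orbit, when the shortest path opens to infinity.

Flux freezing imposes a stronger constraint. Let $\omega=\omega_\psi\,d\psi+\omega_\beta\,d\beta$ be any smooth one-form that depends only on the labels $(\psi,\beta)$ and has compact support in $\psi>0$. Let $\Gamma$ be the track of the companion's label up to time $t$, counting repeated circuits. Appendix A proves that

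$$
\Big\langle\int_{\rm line}\omega\Big\rangle_\pm\longrightarrow\ \pm\int_\Gamma\omega\qquad(\epsilon\to0). \tag{7}
$$

Since $\omega$ need not be closed, this constrains the whole path of each bundle. Motion along a surface of ambient field lines also appears in the flux tube model of Cowley *et al.* [12]. Here it follows, in averaged form, from flux freezing and the size of $U$.

To use Eq. (7), choose a function $0\le f(V)\le1$ such that

$$
f^2+|\omega|^2/B_d^2\le1 \tag{8}
$$

everywhere outside the primary. Since $\omega$ is orthogonal to $dV$, every line element satisfies $B_d\,d\ell\ge-f\,dV\pm\omega$. Hence

$$
X\ge\pm\int_{\rm line}\omega-\int_{V_{\rm end}}^{V_{\rm start}}(1-f)\,dV. \tag{9}
$$

It is convenient to replace $V$ by a variable $x\in(-1,1)$:

$$
V=\frac{x}{(1-x^2)^2},\qquad dV=\frac{dx}{h},\qquad h(x)=\frac{(1-x^2)^3}{1+3x^2}. \tag{10}
$$

On the shell $\psi=1$ one has $x=\cos\theta$ and $(B_d\varpi)^{-2}=h$. This shell meets the primary at $x=\pm x_*$, where $x_*=\sqrt{1-R_*/a}$.

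### B. Stored energy

#### 1. Aligned primary

For $\chi=0$ the track is $\psi=1$, $0\le\beta\le\varphi$. Fix $0<\xi'<\xi\le1$ and take

$$
f=\sqrt{1-\xi^2h},\qquad \omega=k(\psi)\,d\beta,
$$

with $0\le k\le k(1)=\xi'$. On the shell, the left side of Eq. (8) is $1-(\xi^2-\xi'^2)h<1$. The part of the shell outside the primary is compact, so Eq. (8) holds everywhere if the support of $k$ is narrow enough.

The potential tends to zero on the companion, and the footpoints tend to $x=\pm x_*$ (Appendix A). We insert Eqs. (7) and (9) in Eq. (6), let $\epsilon\to0$, and then let $\xi'\to\xi$. Optimizing over $\xi$ gives

$$
\boxed{\ \liminf_{\epsilon\to0}\frac{U}{U_0}\ge w(\varphi)\equiv\max_{0\le\xi\le1}\left[\xi\varphi-K(\xi)\right],\qquad K(\xi)=\int_0^{x_*}\frac{\xi^2\,dx}{1+\sqrt{1-\xi^2h}}\ } \tag{11}
$$

The maximizing $\xi$ equals $dw/d\varphi$, so it plays the role of the twist in Eq. (3). It is fixed by $K'(\xi)=\varphi$, that is,

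$$
\varphi=\int_0^{x_*}\frac{\xi\,dx}{\sqrt{1-\xi^2h(x)}}. \tag{12}
$$

At small phase, $\xi\simeq\varphi/x_*$, which recovers the prescription of Ref. [9] when $R_*\ll a$. Since $h\simeq1-6x^2$ near $x=0$, the integral diverges logarithmically as $\xi\to1$. The twist therefore saturates exponentially at unity, and

$$
w(\varphi)\ge\varphi-K(1)>\varphi-1, \tag{13}
$$

with the first inequality becoming an equality as $\varphi\to\infty$. For $R_*\ll a$, Simpson's rule with eight intervals gives $K(1)\simeq0.60$.

The function $w$ cannot be improved under the assumptions of Section II. Consider the curve on the shell whose angle $\alpha$ with $\mathbf B_d$ obeys $\sin\alpha=\xi\sqrt h$. It advances in azimuth by the amount in Eq. (12), and it has

$$
X=\int_0^{x_*}(\sec\alpha-1)\,\frac{dx}{h}=\xi\varphi-K(\xi)=w. \tag{14}
$$

For a companion whose field is symmetric about the direction of the orbital axis, Appendix B constructs ideal evolutions whose bundles follow this curve and its mirror image. For slow orbits and small $\epsilon$, they bring $U/U_0$ arbitrarily close to $w$.

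#### 2. Inclined primary

Using $\varpi=\sin^3\theta/\psi$, one finds

$$
\frac{|\omega|^2}{B_d^2}=\sin^6\theta\left[\frac{\omega_\psi^2}{\psi^2}+\frac{\omega_\beta^2}{\psi^4(1+3\cos^2\theta)}\right]\le\sin^6\theta\,\|\omega\|^2, \tag{15}
$$

where $\|\cdot\|$ is the norm in the metric $\psi^2d\psi^2+\psi^4d\beta^2$ on the labels. Let $\Lambda$ be the length of $\Gamma$ in this metric. The track obeys

$$
\psi=1-\sin^2\chi\sin^2\varphi,\qquad \frac{d\beta}{d\varphi}=\frac{\cos\chi}{\psi},
$$

so it runs along a smooth, simple closed curve in $\psi\le1$.

Choose $\omega$ with $\|\omega\|\le1-\eta$, equal to $1-\eta$ times the unit tangent covector on that curve. Take $f^2=1-(1-x^2)^3$.

Because $V=\psi^2\cos\theta/\sin^4\theta$, we have $|\cos\theta|\ge|x|$ wherever $\psi\le1$. Equation (8) then holds strictly on all dipole lines through the track. It holds everywhere if the support of $\omega$ is narrow enough.

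The last terms of Eq. (9) for the two bundles cover adjacent ranges of $V$, up to $O(\epsilon)$. Their sum is at most

$$
\int_{-\infty}^{\infty}(1-f^2)\,dV=\int_{-1}^1(1+3x^2)\,dx=4 .
$$

Letting $\epsilon\to0$ and then $\eta\to0$, we obtain

$$
\boxed{\ \liminf_{\epsilon\to0}\frac{U}{U_0}\ge\Lambda-2,\qquad \Lambda=\int_0^\varphi\left(1-\sin^2\!\chi\sin^2\!\varphi'\right)\sqrt{\cos^2\!\chi+\sin^4\!\chi\sin^22\varphi'}\;d\varphi'\ } \tag{16}
$$

Over a full orbit, the part of the first factor proportional to $\cos2\varphi'$ integrates to zero. Each orbit therefore adds $2\pi g(\chi)$ to $\Lambda$, where

$$
g(\chi)=\frac{2-\sin^2\chi}{\pi}\,\sqrt{\cos^2\chi+\sin^4\chi}\;\,\mathrm E\!\left(\frac{\sin^4\chi}{\cos^2\chi+\sin^4\chi}\right) \tag{17}
$$

and $\mathrm E(m)=\int_0^{\pi/2}\sqrt{1-m\sin^2s}\,ds$.

We have $g(0)=1$, $g(\pi/4)\simeq0.59$, and $g\to1/\pi$ as $\chi\to\pi/2$. The last value is the infimum. Indeed, $\mathrm E\ge1$ implies $(\pi g)^2\ge(1+\cos^2\chi)(1+\cos^6\chi)$.

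### C. Power and energy dissipation

Dividing Eq. (16) by the elapsed time gives the mean power extracted over $N$ orbits,

$$
\bar{\cal L}\ge\left[g(\chi)-\frac{1}{\pi N}-o(1)\right]\frac{\mu\Phi\Omega}{2\pi a^2}. \tag{18}
$$

This changes the picture of Section III in three ways.

First, for $\chi=0$ the long-term value is Eq. (3) with $\xi=1$. The maximum proposed in Ref. [4] is thus a minimum for ideal evolution. Inflation of the tube cannot halt the growth of $U$ after a twist of order unity. In the limit considered here, only a breakdown of flux freezing can do so.

Second, no condition on the Alfvén travel time enters. The bound holds for $R_{\rm eff}/a\ll v$, where Ref. [9] turns to an Alfvén wing estimate that is smaller by a factor of order $v$. When $v\ll1$, that estimate cannot describe an ideal evolution lasting an orbit with the field tied to both stars.

Third, the twist of the least-energy states never exceeds unity. After half an orbit, with $R_*\ll a$, their energy is $w(\pi)\simeq2.5$ in units of $U_0$. Linear growth of the twist would give $\pi^2/2\simeq4.9$.

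The stored energy becomes luminosity when it is released. Suppose, as in the flaring picture [4,5,9], that the field evolves ideally through a phase $\varphi_f$ and then suddenly returns to the current-free state. Each cycle then delivers the energy $U$ as heat and Poynting flux. For $\chi=0$, to leading order in $\epsilon$,

$$
\bar{\cal L}\ge\frac{w(\varphi_f)}{\varphi_f}\times
\begin{cases}
\dfrac{\mu^2R_c^2\,\Omega}{2a^5}, & \text{threaded, unmagnetized companion},\\[2ex]
\dfrac{3\,\mu^{4/3}\mu_c^{2/3}\,\Omega}{2a^3}, & \text{anti-aligned companion}.
\end{cases} \tag{19}
$$

At fixed $\varphi_f$ these scale as $\Omega^{13/3}$ and $\Omega^3$. The exponents agree with Refs. [4,9], and the coefficients are now derived. Both exceed the free-space estimates used in Ref. [1] by a factor of order $1/v$.

## V. Observational prospects

As an illustration, take an anti-aligned binary of total mass $2.8M_\odot$, and adopt $\varphi_f=\pi$ as in Ref. [9]. Then $w/\varphi_f\gtrsim0.81$, and the leading-order bound is

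$$
\bar{\cal L}\gtrsim3\times10^{40}\left(\frac{\mu}{10^{30}\,{\rm G\,cm^3}}\right)^{2}\left(\frac{\mu_c/\mu}{10^{-2}}\right)^{2/3}\left(\frac{a}{100\,{\rm km}}\right)^{-9/2}{\rm erg/s}. \tag{20}
$$

At the fiducial values $v\simeq0.2$. Equation (20) is then about nine times Eq. (3) evaluated with the free-space twist and $\Phi=\pi R_{\rm eff}^2\mu/a^3$. A factor of three comes from the flux in Eq. (4), and the rest from the twist. At fixed radiative efficiency this would triple the distance at which a precursor could be seen. These numbers are indicative, since $R_{\rm eff}/a\simeq0.2$ is only moderately small.

## VI. Final remarks

We have derived a lower bound on the energy extracted from a magnetically linked binary. It holds for any fixed number of orbits and any obliquity below $\pi/2$. For moments along the orbital axis it is optimal under flux freezing, and Eq. (12) gives the corresponding twist at every phase.

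The result has definite limits. It is of leading order in $\epsilon$, and it omits gravity and the primary's acceleration. It does not cover equal moments, and it is empty when no flux links the stars. We have not shown that force-free dynamics attains the minimum, or that $g(\chi)$ is optimal for $\chi\ne0$.

Finally, $\varphi_f$ is set by reconnection, which we have not modeled and which may begin early for a thin tube. The bounds offer a way to detect this. If a simulation with small $\epsilon$ and the setup of Section II extracts substantially less energy than Eq. (11) requires, its field lines have slipped or reconnected.

## Appendix A: Transport of the connecting flux

We prove Eq. (7) for the $(+)$ bundle, assuming $U=O(\epsilon^2)$ on $[0,t]$. The other bundle differs only in orientation.

Each frozen-in line sweeps out a two-dimensional sheet in spacetime [13]. Let $G$ equal $F$ on the sheets of the bundle and zero elsewhere. The footpoint labels are Euler potentials for $F$, and $G$ is $F$ times a function of them. Therefore

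$$
dG=0,\qquad G\wedge F=0,\qquad \int d\Phi\int_{\rm sheet}\nu=\pm\int G\wedge\nu \tag{A1}
$$

for any two-form $\nu$, with a sign fixed by orientation.

*Size of $G$.* By Eq. (6), at each time,

$$
\int_{\rm bundle}BB_d\,d^3x=\int d\Phi\,(X+V_{\rm start}-V_{\rm end})=O(\epsilon^2).
$$

Equation (5) gives $B^2\le2BB_d+|\mathbf B-\mathbf B_d|^2$, and $E\le B$ by assumption. In any bounded region $B_d$ is bounded below, so there

$$
\int|G|\,d^3x=O(\epsilon^2),\qquad \int|G|^2\,d^3x=O(\epsilon^2). \tag{A2}
$$

Thus $G/\epsilon$ is locally bounded in $L^2$ and tends to zero in $L^1$. It follows that it tends weakly to zero in $L^2$.

*Away from the companion.* We use the div–curl lemma of Murat and Tartar in the following form [14]. If two sequences of closed forms converge weakly in $L^2$ on an open set, then their wedge product converges, as a distribution, to the wedge product of the limits.

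To include the primary's surface, continue $F$ as $F_d$ into a thin layer below it, and continue the bundle along dipole lines. The normal magnetic and tangential electric fields are continuous, so $F$ and $G$ remain closed.

The closed form $(F-F_d)/\epsilon$ is bounded in $L^2$. Every subsequence therefore has a weakly convergent subsequence, and the lemma gives $\epsilon^{-2}G\wedge(F-F_d)\to0$. Since $G\wedge F=0$,

$$
\int j\,G\wedge F_d=o(\epsilon^2) \tag{A3}
$$

for every fixed smooth function $j$ of bounded support that vanishes near the companion's worldline. The function need not vanish at the initial and final times. By Eq. (A2), a time interval of length $\tau$ contributes only $O(\tau\epsilon^2)$.

*Near the companion.* Let $\rho$ be the distance from its center at equal time. Radial integration from the worldline, as in the Poincaré lemma, gives a local one-form $\kappa$ with $d\kappa=d\omega$ and $|\kappa|=O(\rho)$.

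For small $\delta$, choose a cutoff $0\le z(\rho)\le1$ that equals one near $\rho=0$, vanishes for $\rho>\delta$, and obeys $\rho|z'|\le\delta$. A slowly varying function of $\ln\rho$ will do. Put $\tilde\omega=\omega-z\kappa$. Then

$$
\tilde\omega=\omega+O(\delta),\qquad d\tilde\omega=(1-z)\,d\omega+O(\delta).
$$

Because $\omega$ depends only on the two labels, $d\omega$ is a smooth multiple of $F_d$. Equations (A2) and (A3) then give

$$
\int G\wedge d\tilde\omega=o(\epsilon^2)+O(\delta\epsilon^2).
$$

Now apply Stokes' theorem to $\tilde\omega$ on each sheet and average over the flux. The edge on the primary is at rest and contributes nothing. The edge on the companion contributes $\int_\Gamma\omega+O(\epsilon)$. On the other two edges, replacing $\tilde\omega$ by $\omega$ costs $O(\delta)$, by Eq. (A2). Hence

$$
\Big\langle\int_{{\rm line}(t)}\omega\Big\rangle-\Big\langle\int_{{\rm line}(0)}\omega\Big\rangle=\int_\Gamma\omega+o(1)+O(\delta). \tag{A4}
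$$

*The initial term.* Let $\alpha$ be the angle between $\mathbf B$ and $\mathbf B_d$. Since $\omega\cdot\mathbf B_d=0$, we have $|\omega\cdot\mathbf B|\le|\omega|B\sqrt{2(1-\cos\alpha)}$. The Cauchy–Schwarz inequality, with Eqs. (5) and (A2), gives at $t=0$

$$
\int_{\rm bundle}|\omega\cdot\mathbf B|\,d^3x=O\big(\epsilon\sqrt{U(0)}\big)=O(\epsilon^{5/2}). \tag{A5}
$$

The initial term in Eq. (A4) therefore tends to zero. Letting $\epsilon\to0$ and then $\delta\to0$ proves Eq. (7).

Applied to differentials of functions of $\psi$, Eq. (A5) also shows that the footpoints converge in flux measure to $\psi=1$, as used in Section IV B.

## Appendix B: Ideal fields approaching the bound

Let $\chi=0$. Let the companion's surface flux be that of a uniform field plus a dipole, both along the orbital axis. Everything below is mirror symmetric, and we describe the northern half. We first flatten the bundle into a ribbon and then wind it along the shell.

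*Flattening.* Let $(\psi_p,\beta_p)$ be the footpoint labels carried along the initial field. On compact sets away from the companion they differ from $(\psi,\beta)$ by $O(\epsilon^3)$, as do their gradients.

On the scale $\epsilon$, the field near the companion tends to a uniform field plus a coaxial dipole. In that field, every incoming line outside a circular tube of flux $\Phi$ crosses the equator transversally. Thus, for fixed $\eta>0$ and small $\epsilon$, the same holds for lines near the shell whose labels lie outside an ellipse $\Delta$ of area $\Phi'=(1+\eta)\Phi$, centered at $(1,0)$.

Let $\Delta'$ be the concentric ellipse of the same area whose $\psi$ axis is $\eta$ times its $\beta$ axis. There is a smooth function $H(\psi,\beta)$, with support of diameter $O(\epsilon)$ and gradient bounded uniformly in $\epsilon$, such that

$$
H=\psi-1\ \text{ on a neighborhood of }\Delta',\qquad \int_{\text{outside }\Delta'}\left(H_\psi^2+H_\beta^2\right)d\psi\,d\beta\le2\eta\Phi' . \tag{B1}
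$$

Indeed, for the decaying harmonic extension of $\psi-1$ the integral equals $\eta\Phi'$. This is the added mass of an ellipse moving edgewise [15]. Smoothing and truncating that extension changes the integral arbitrarily little.

With the companion held at rest, move the plasma by an area-preserving map of the labels at each $\theta$. Take the map to be the identity outside an $O(\epsilon)$ disc, near the primary, and near the equator. In a middle range $\theta_1\le\theta\le\theta_2$, take it to be a fixed map carrying $\Delta$ to $\Delta'$. This changes the field by $O(\epsilon)$ in a volume $O(\epsilon^2)$, so $U$ remains $O(\epsilon^3)$.

Call the resulting field $F_c$. In the middle range it still equals $d\psi_p\wedge d\beta_p$. Define $\Psi=\psi_p-H(\psi_p,\beta_p)$ there, and extend $\Psi$ as a constant along the lines of $F_c$. Set $\Psi=1$ on the companion's own closed lines. Then $d\Psi\wedge F_c=0$, and $\Psi=1$ on the bundle and around the companion.

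*Winding.* Let $\gamma_t$ be a curve $\beta=\varphi(t)\,p(\theta)$ on the shell, where $p$ rises smoothly from 0 to 1 strictly inside the middle range. Let $\hat{\mathbf t}$ be its unit tangent, $\hat{\mathbf b}=\mathbf B_d/B_d$, and $\alpha$ the angle between them.

Choose a smooth function $\sigma(\mathbf x,t)$, vanishing when $\varphi=0$, with these properties:

* It vanishes near the primary and far from the shell, and equals $\varphi(t)$ near the orbit.
* It is spatially constant near each end portion of $\gamma_t$, outside the middle range.
* The map $\Pi:(r,\theta,\beta)\mapsto(r,\theta,\beta-\sigma)$ is a diffeomorphism at each time.
* On $\gamma_t$,

$$
\sigma=\beta,\qquad \nabla\sigma=\frac{\tan(\alpha/2)}{\varpi}\,(\hat{\mathbf t}+\hat{\mathbf b}). \tag{B2}
$$

These conditions are compatible. Equation (B2) gives $\hat{\mathbf t}\cdot\nabla\sigma=\sin\alpha/\varpi=\hat{\mathbf t}\cdot\nabla\beta$ and $\partial_\beta\sigma=1-\cos\alpha<1$. On each circle of the shell it therefore prescribes only one value and one positive slope of the circle map.

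Regarding $\Pi$ as a map from spacetime to space, define

$$
F=\Pi^*F_c+d(\Psi\circ\Pi)\wedge d\sigma . \tag{B3}
$$

This form is closed, and $F\wedge F=0$ because $d\Psi\wedge F_c=0$. It is static at the primary and rotates rigidly at the companion. Since $\Pi^*F_d=F_d-d\psi\wedge d\sigma$,

$$
F-F_d=\Pi^*(F_c-F_d)+d\big[(\Psi-\psi)\circ\Pi\big]\wedge d\sigma . \tag{B4}
$$

*Energy.* The first term of Eq. (B4) has energy $O(\epsilon^3)$. The magnetic part of the second is $-\nabla(H\circ\Pi)\times\nabla\sigma$ at leading order.

On $\gamma_t$, Eq. (B2) gives $\nabla\psi\times\nabla(\beta-\sigma)=B_d\hat{\mathbf t}$. Inside the ribbon we therefore have $\mathbf B\to B_d\hat{\mathbf t}$, and the first term of Eq. (5) vanishes in the limit. The ribbon contributes

$$
\frac{\Phi'}{4\pi}X[\gamma_t]+o(\epsilon^2).
$$

By Eq. (B1), its surroundings contribute at most $C\eta\Phi'+o(\epsilon^2)$, where $C$ depends only on the curve. The electric field is proportional to $\partial_t\sigma=O(v)$, and its energy is at most $C_\eta v^2\epsilon^2$.

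*Admissibility.* Near $\gamma_t$ in the middle range, $\mathbf B\cdot(\hat{\mathbf t}+\hat{\mathbf b})=B_d(1+\cos\alpha)+O(\epsilon)$, so $\mathbf B$ does not vanish. Elsewhere the field is either close to $\mathbf B_d$ or a rotated copy of $F_c$. The nulls of $F_c$ lie inside the region $\Psi=1$, where the motion is rigid.

We can thus patch $\mathbf E\times\mathbf B/B^2$ to the rigid velocity. This gives a smooth $\mathbf u=O(v)$, with $|\mathbf u|\le1$ for slow orbits. The companion constructed here corotates. An irrotational companion follows by an additional twist within $2R_c$ of its center, which changes $U$ by $O(\epsilon^3)$.

Adding both hemispheres gives

$$
\limsup_{\epsilon\to0}\,\frac{U}{U_0}\le X[\gamma_t]+C'\eta+C'_\eta v^2 .
$$

We first choose $p$ so that $X[\gamma_t]$ at the final time is close to Eq. (14). We then choose $\eta$ small, and finally $v$ small. The right side comes arbitrarily close to $w(\varphi)$.

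## Appendix C: A bound from the endpoints alone

Equation (6) holds at any $\epsilon$ and for any history. Its minimum over paths with given endpoints can be found exactly. The inversion $\mathbf y=\mathbf x/r^2$ gives

$$
B_d^2\,d\mathbf x^2=(y_\perp^2+4y_z^2)\,d\mathbf y^2 .
$$

The length of a path in this metric is the minimum, over parametrizations, of $\frac12\int(\dot{\mathbf y}^2+y_\perp^2+4y_z^2)\,d\tau$. At fixed duration $T$ this functional is convex, with Euler equations $\ddot{\mathbf y}_\perp=\mathbf y_\perp$ and $\ddot y_z=4y_z$. The distance from $\mathbf y$ to $\mathbf y'$ is therefore $\inf_{T>0}S(T)$, where

$$
S=\frac{(y_\perp^2+y_\perp'^2)\cosh T-2\,\mathbf y_\perp\!\cdot\mathbf y'_\perp}{2\sinh T}+\frac{(y_z^2+y_z'^2)\cosh2T-2y_zy_z'}{\sinh2T}. \tag{C1}
$$

Take $\chi=0$ and $0\le\varphi\le\pi$. The limiting footpoint has $y_\perp^2=1/R_*$ and $y_z^2=(1-R_*)/R_*^2$. The companion has $y'_\perp=1$ and $y'_z=0$, at relative azimuth $\varphi$. With $s=1/(\sqrt{R_*}\cosh T)$, the condition $dS/dT=0$ becomes

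$$
(1+R_*)\,s+(1-R_*)\,s^3=2\cos\varphi . \tag{C2}
$$

For $\varphi<\pi/2$ its unique positive root gives the minimum. For $\varphi\ge\pi/2$ the infimum is at $s=0$, and the path passes through spatial infinity.

Subtracting the footpoint potential $\sqrt{1-R_*}/R_*^2$ and letting $R_*\to0$ gives

$$
\inf X=\frac58-\frac{s^2}{4}-\frac{3s^4}{8}. \tag{C3}
$$

This agrees with $w\simeq\varphi^2/2$ at small phase, but never exceeds $5/8$. The continued growth in Eq. (11) comes from the constraint (7).
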